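# Optimal Scalar Mass Bounds from the Full Higgs Potentials of Two Supersymmetric Extended Electroweak Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

The lightest neutral scalar of the supersymmetric SU(3) × U(1) model with two light Higgs doublets was found by Duong and Ma to have no absolute upper bound on its mass. We show that it has one, because the vacua responsible for the divergence are unstable against the breaking of electric charge. Let $m_A$ be the mass parameter of the doublet pseudoscalar and $M_V$ the mass of the new charged gauge bosons. At tree level, every local minimum with $m_A\le\min(M_V,\,2\sqrt{M_WM_V})$ has $m_h\le4M_Z\sin\theta_W\simeq176$ GeV, for any superpotential coupling and any ratio of the large vacuum expectation values. A larger absolute bound holds up to $m_A=\sqrt2M_V$, and none exists beyond. In the SU(2) × SU(2) × U(1) model, the bound $\sqrt2M_W$ holds exactly up to $m_A\simeq2.16M_V$ and fails beyond. These three mass bounds are optimal, and their proofs use no expansion in the ratio of the symmetry-breaking scales.

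---

When supersymmetry is broken together with an extended electroweak gauge symmetry, a cubic coupling $f$ of the superpotential survives in the quartic interactions of the light Higgs doublets. Duong and Ma [1] studied the effect on the mass $m_h$ of the lightest neutral scalar in two models. They integrated out the heavy fields and required the reduced two-doublet potential to be bounded from below. For the left-right model of Ref. [2] they obtained $m_h^2\le2M_W^2+\epsilon$, or 145 GeV, where $\epsilon\simeq(90\ {\rm GeV})^2$ is the top-quark correction. For the supersymmetric version [3] of the SU(3) × U(1) model [4], their answer depends on $y=(u'/u)^2$, where $u$ and $u'$ break SU(3) × U(1). It is 258 GeV for $y<1$ and diverges as $y\to\infty$. This superseded the tree-level value $4M_Z\sin\theta_W$, which they had found [3] at the single point $y=0$, $f^2=g_2^2/2$.

The same reduction has since been applied to a general extra U(1) [5] and to other SU(3) × U(1) models [6]. It fails for large trilinear soft terms [5], a limitation already met in early $E_6$ models [7]. The value $\sqrt2M_W$ occurs in several left-right models [8]. Bounds which need no reduction are also known [9], but they grow with $f$, so a perturbativity assumption must be added. The spectra of variants of the SU(3) × U(1) model have been studied numerically [10, 11].

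Here we work with the full potentials. The main observation is that the SU(3) partners of the two doublets are charged, and their squared masses turn negative unless $f$ is bounded by the gauge coupling. Charged tachyons induced by $D$ terms are familiar from other models [11, 12]. To our knowledge they have not been used to bound $f$, and through it $m_h$, in this one.

Consider real neutral fields $\phi_1,\phi_2$ in the two doublets and $\chi^0,\chi'^0$ in the multiplets which break the larger symmetry, and call their squares $n_1,\dots,n_4$. On these fields the potentials of Refs. [2, 3] have a common form, as in Ref. [5]:

$$
\begin{aligned}
V={}&\tfrac18(g_1^2+g_2^2)(n_1-n_2)^2+\tfrac14\Gamma g_2^2\,[an_1+(1-a)n_2-n_3+n_4]^2\\
&+f^2[n_1n_2+n_3(n_1+n_2)]+\sum_im_i^2n_i-2b\chi^0\chi'^0-2\phi_1\phi_2(A\chi^0+B\chi'^0).
\end{aligned}\tag{1}
$$

With $t=g_1/g_2=\tan\theta_W$, the constants are

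$$
\begin{aligned}
&a=t^2,&&\Gamma=\frac1{2(1-t^2)}&&\text{(left-right, with no }\chi'),\\
&a=\frac{1+3t^2}2,&&\Gamma=\frac2{3(1-3t^2)}&&(\mathrm{SU(3)\times U(1)}).
\end{aligned}\tag{2}
$$

We assume $3/10\le t^2<1/3$, and quote numbers for $\sin^2\theta_W=0.232$.

Let the full potential have a local minimum at $(v_1,v_2,u,u')$, with $v_1,v_2,u>0$ and $u'\ge0$. Put $v^2=v_1^2+v_2^2$, $U^2=u^2+u'^2$, $\tan\beta=v_2/v_1$, and

$$
M_W^2=\tfrac12g_2^2v^2=M_Z^2\cos^2\theta_W,\qquad M_V^2=\tfrac12g_2^2U^2,\qquad m_A^2=\frac{Au+Bu'}{\sin\beta\cos\beta}.\tag{3}
$$

The last quantity is the diagonal squared mass of the doublet pseudoscalar, so it is nonnegative. The two-doublet limit of Ref. [1] is $M_V\to\infty$ at fixed $m_A$, and there $m_A$ is the physical mass. We shall use the angular variables

$$
z=\cos^2\beta,\quad\zeta=2z-1,\quad p=z(1-z),\quad s=\min(z,1-z),\quad q=az+(1-a)(1-z),\tag{4}
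$$

and the ratios

$$
\begin{gathered}
L=\frac{m_h^2}{M_W^2},\qquad\kappa=\frac{m_A^2}{M_V^2},\qquad\delta=\frac{M_W^2}{M_V^2},\qquad c=\frac{1-y}{1+y},\\
F=\frac{2f^2}{g_2^2},\qquad w=\frac{f^2u^2}{M_V^2}=\frac{F(1+c)}2 .
\end{gathered}\tag{5}
$$

We work at tree level. For comparison with Ref. [1], we also allow the invariant term $\epsilon\,(\eta^\dagger\eta)^2/(4v^2\sin^4\beta)$, where $\eta$ is the multiplet containing $\phi_2$, and write $\hat\epsilon=\epsilon/M_W^2\ge0$. This reproduces the radiative correction used there. No other loop effects are included.

Set $(\phi_1,\phi_2)=\sigma(v_1,v_2)$ and $(\chi^0,\chi'^0)=\tau(u,u')$. The first derivatives of $V$ vanish at $\sigma=\tau=1$. The mass-squared matrix on this plane therefore has entries $(V_{\sigma\sigma}-V_\sigma)/2v^2$, $V_{\sigma\tau}/2vU$ and $(V_{\tau\tau}-V_\tau)/2U^2$. All quadratic terms of Eq. (1) drop out of these, leaving

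$$
\begin{aligned}
\mathcal M^2_{\sigma\sigma}&=M_W^2(H+\hat\epsilon),\qquad H\equiv(1+t^2)\zeta^2+2\Gamma q^2+4Fp,\\
\mathcal M^2_{\sigma\tau}&=2M_WM_V\,(w-\kappa p-\Gamma qc),\\
\mathcal M^2_{\tau\tau}&=2\Gamma c^2M_V^2+\kappa pM_W^2 .
\end{aligned}\tag{6}
$$

The plane is orthogonal to the Goldstone bosons, so every expectation value of this matrix bounds $m_h^2$ from above. If $A$, $B$, $b$ are complex, the same holds for the lightest neutral boson, with their real parts taken in the basis where the vacuum expectation values are positive.

For $c=0$ we get $L\le\kappa p$. For $c\neq0$, the vector $(1,-\xi\sqrt\delta/c)$ gives, for every real $\xi$,

$$
L+(L-\kappa p)\frac{\delta\xi^2}{c^2}\le(1+t^2)\zeta^2+2\Gamma(q+\xi)^2+4Fp-\frac{4\xi}c(w-\kappa p)+\hat\epsilon .\tag{7}
$$

To prove that a bound is optimal we must also construct minima, and for that purpose we set $\epsilon=B=0$. Any point with nonzero vacuum expectation values can be made stationary by solving for the $m_i^2$. Let $v\to0$ with $z,c,\kappa,F,U,b$ fixed. At $v=0$, one doublet has mass $m_A$, while the other doublet and the Goldstone bosons of the first breaking are massless. Suppose all remaining squared masses are positive. For small $v$ they stay positive, and all but one of the zero modes are Goldstone bosons. The last eigenvalue follows from second-order perturbation theory. Mixing with the heavy doublet contributes only at order $v^4$, and the singlet orthogonal to $\tau$, if present, decouples when $b$ is then taken large. Hence

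$$
L\longrightarrow H-\frac2{\Gamma c^2}(w-\kappa p-\Gamma qc)^2,\tag{8}
$$

and the stationary point is a local minimum if this limit is positive.

In the left-right model, $c=1$ and $w=F$. The choice $\xi=p$ then removes $f$ from Eq. (7) altogether. Either $L\le\kappa p$, or the second term on the left may be dropped. Thus

$$
L\le\max\{\kappa p,\;R(z)+\hat\epsilon\},\qquad R(z)=(1+t^2)\zeta^2+2\Gamma(q+p)^2+4\kappa p^2 .\tag{9}
$$

At $\kappa=0$ this is Eq. (13) of Ref. [1]. Using $q+p=1-t^2+2t^2z-z^2$, we find

$$
R(z)=2-z\,[K(z)-4\kappa z(1-z)^2],\qquad K(z)=4-(2+4t^2)z-\frac{z(z-2t^2)^2}{1-t^2},\tag{10}
$$

where $K>0$ on $[0,1]$. Define

$$
\kappa_c=\min_{0<z<1}\frac{K(z)}{4z(1-z)^2}.\tag{11}
$$

The minimum is near $z=0.43$, with $\kappa_c\simeq4.66$, and the value at $z=1/2$ shows that $\kappa_c<6$ for any $t$. For $\kappa\le\kappa_c$ we therefore have both $R\le2$ and $\kappa p<2$, so that

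$$
m_h^2\le2M_W^2+\epsilon\qquad\text{if}\quad m_A\le\sqrt{\kappa_c}\,M_V\simeq2.16\,M_V .\tag{12}
$$

Neither $v/u$ nor $m_A/M_V$ has to be small. For arbitrary $m_A$, Eq. (9) still gives $L\le2+\hat\epsilon+\kappa/4$, independently of $f$.

The range in Eq. (12) cannot be enlarged. Choose $w=\kappa p+\Gamma(q+p)$, for which the limit (8) equals $R(z)$. The only heavy state still to be checked is the second doublet of the bidoublet. By Eq. (14) of Ref. [2], its squared mass at $v=0$ exceeds the diagonal entry $m_A^2z$ of the first by $(g_2^2/2-f^2)u^2$, so it equals $(\kappa z+1-w)M_V^2$. This is positive, because $p\le z$ and

$$
\Gamma(q+p)\le\frac{1-t^2+t^4}{2(1-t^2)}<1 .
$$

Hence $R(z)$ is approached by local minima for every $\kappa>0$. It tends to 2 as $z\to0$, and it exceeds 2 for some $z$ as soon as $\kappa>\kappa_c$.

In the SU(3) × U(1) model, the fields with vacuum expectation values are [3]

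$$
\rho=(\rho^0,\rho^-,\rho^{--})\sim(3,-1),\qquad\eta=(\eta^+,\eta^0,\eta^-)\sim(3,0),\qquad\chi=(\chi^{++},\chi^+,\chi^0)\sim(3,1),
$$

and $\chi'\sim(3^*,-1)$, with $\phi_1=\rho^0$ and $\phi_2=\eta^0$. Their potential is

$$
\begin{aligned}
V={}&V_D+f^2\left(|\rho\times\eta|^2+|\eta\times\chi|^2+|\chi\times\rho|^2\right)+\sum_\varphi m_\varphi^2\,\varphi^\dagger\varphi\\
&-\left[b\,\chi\cdot\chi'+(\rho\times\eta)\cdot(A\chi+B\chi'^*)+{\rm h.c.}\right].
\end{aligned}\tag{13}
$$

Here $V_D$ is the usual $D$-term potential, with SU(3) coupling $g_2$ and U(1) coupling $g_X^2=g_1^2/(1-3t^2)$. The term $B$ allows for a supersymmetric $\chi\chi'$ mass.

Fix all fields except $\rho$ at their vacuum values. The identity $\sum_aT^a_{ij}T^a_{kl}=\frac12\delta_{il}\delta_{jk}-\frac16\delta_{ij}\delta_{kl}$ gives

$$
\begin{aligned}
V={}&E(\rho^\dagger\rho)+\left(\tfrac12g_2^2-f^2\right)v_2^2\,|\rho^-|^2+\left[\tfrac12g_2^2(u^2-u'^2)-f^2u^2\right]|\rho^{--}|^2\\
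&-2v_2(Au+Bu')\,{\rm Re}\,\rho^0 ,
\end{aligned}\tag{14}
$$

where $E$ is a quadratic polynomial. Stationarity in $\rho^0$ requires $E'(v_1^2)=m_A^2\sin^2\beta$. The same argument applies to $\eta$. Two diagonal entries of the full mass-squared matrix are therefore exactly

$$
\begin{aligned}
\mathcal M^2(\rho^{--})&=m_A^2\sin^2\beta+\tfrac12g_2^2(u^2-u'^2)-f^2u^2,\\
\mathcal M^2(\eta^-)&=m_A^2\cos^2\beta+\tfrac12g_2^2(u^2-u'^2)-f^2u^2 .
\end{aligned}\tag{15}
$$

At a local minimum both are nonnegative, however these fields mix with others. Hence

$$
w\le c+\kappa s .\tag{16}
$$

This condition is invisible in the reduced potential, from which $\rho^{--}$ and $\eta^-$ have been removed. In the two-doublet limit it becomes

$$
f^2\le\tfrac12g_2^2(1-y).\tag{17}
$$

The whole region $y>1$, including the branch on which the bound of Ref. [1] diverges, is thus unstable. So is the point which gives 258 GeV. There $w/c=\frac13[1+2(1-3t^2)^{-1/2}]\simeq2.5$, and both entries in Eq. (15) are close to $-1.5\,cM_V^2$.

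We now combine Eqs. (7) and (16) without taking any limit. This also covers the neighborhood of $y=1$, where a neutral singlet becomes light and the reduction is not valid. Let $\kappa\le1$ and $c\ne0$. Define $P=\min(1,w/c)$ for $c>0$ and $P=0$ for $c<0$. In both cases Eq. (16) gives $0\le w-cP\le\kappa s$. It follows that

$$
|w-cP-\kappa p|\le\kappa p,\qquad F\le P+2\kappa s .\tag{18}
$$

The first inequality uses $s\le2p$. The second uses $2c\le1+c$ if $c>0$, and $w\le\kappa s+c\le\kappa s(1+c)$ if $c<0$.

Choose $\xi=P/\Gamma-q$ in Eq. (7). Then

$$
L\le\ell(P)+\hat\epsilon+8\kappa sp+4\kappa p\left|\frac\xi c\right|-(L-\kappa p)\,\delta\left|\frac\xi c\right|^2,\tag{19}
$$

where

$$
\ell(P)=(1+t^2)\zeta^2+4P(q+p)-\frac{2P^2}\Gamma=t^2(\zeta+3P)^2+(1-P)(\zeta^2+3P).\tag{20}
$$

Let $L_0(z)$ be the maximum of $\ell$ over $0\le P\le1$. It is reached at $P=\min\{1,\Gamma(q+p)\}$, so

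$$
L_0(z)=\begin{cases}4t^2(1+z)^2,&z(1+3t^2-z)\ge1-3t^2,\\[2pt](1+t^2)\zeta^2+2\Gamma(q+p)^2,&\text{otherwise.}\end{cases}\tag{21}
$$

The first line applies for $\tan\beta\lesssim4.3$. It is the expression found in Ref. [3] at $y=0$, $f^2=g_2^2/2$. The end values are $L_0(0)=4/3$ and $L_0(1)=16t^2$.

If $L>\kappa p$, we may maximize the last two terms of Eq. (19) over $|\xi/c|$. This eliminates $c$ and gives

$$
L\le L_0(z)+\hat\epsilon+8\kappa sp+\frac{4\kappa^2p^2}{\delta\,(L-\kappa p)} .\tag{22}
$$

Every local minimum with $\kappa\le1$, including those with $c=0$, thus satisfies either $L\le\kappa p$ or Eq. (22). Since $\kappa^2/\delta=m_A^4/(M_W^2M_V^2)$, we have at fixed $m_A$

$$
m_h^2\le M_W^2L_0(z)+\epsilon+O(1/M_V^2),\tag{23}
$$

uniformly in $f$, $y$ and the remaining soft terms.

The correction terms in Eq. (22) vanish at $z=1$, where $L_0$ is largest, and we can use this to remove them from the absolute bound. The coefficient of $\zeta^2$ in Eq. (20) is at least $t^2$, and $4p=1-\zeta^2$. Therefore $L_0+4t^2p$ is a maximum of convex functions of $z$ and lies below its chord:

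$$
16t^2-L_0(z)\ge(1-z)\left(16t^2-\tfrac43+4t^2z\right)\ge(1-z)(3.46+1.2z).\tag{24}
$$

Let $\kappa\le1$ and $\kappa^2\le16\delta$, and suppose that $L>16t^2+\hat\epsilon$. Then $L-\kappa p>4.55$. Also $8\kappa sp\le2(1-z)$, because $sz\le1/4$. After division by $1-z$, Eqs. (22) and (24) imply

$$
1.46+1.2z<14.1\,z^2(1-z).\tag{25}
$$

For $z\le0.6$ the right side is at most $3.53z$, which is less than the left side. For $z\ge0.6$ the right side is at most $14.1\times4/27<2.09$, whereas the left side is at least 2.18. This contradiction proves our main result:

$$
m_h^2\le16M_Z^2\sin^2\theta_W+\epsilon\qquad\text{if}\quad m_A\le\min\left(M_V,\;2\sqrt{M_WM_V}\right).\tag{26}
$$

The bound is 176 GeV at tree level and 197 GeV with the $\epsilon$ of Ref. [1]. For $M_V=1$ TeV the condition is $m_A\le565$ GeV, which includes the setting of two doublets at the electroweak scale.

The function $L_0(z)$ cannot be lowered at any $z$. To see this, take $b=B=u'=\epsilon=0$ and $0<F<1$. Write $\varphi_{1,2,3}=\rho,\eta,\chi$ and $N_i=\varphi_i^\dagger\varphi_i$. At $\chi'=0$ the quartic part of Eq. (13) is $Q(N)+(\frac12g_2^2-f^2)\sum_{i<j}|\varphi_i^\dagger\varphi_j|^2$, where

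$$
2Q(N)=\left(\tfrac12g_2^2-f^2\right)\sum_iN_i^2+\left(f^2-\tfrac16g_2^2\right)\Big(\sum_iN_i\Big)^2+g_X^2(N_1-N_3)^2 .\tag{27}
$$

The first two terms have eigenvalues $2f^2$ and $\frac12g_2^2-f^2$ (twice), so $Q$ is positive definite. Let $N^0=(v_1^2,v_2^2,u^2)$, $\Delta=N-N^0$ and $r_i=(N_i/N_i^0)^{1/2}$. The stationarity conditions and Hadamard's inequality $|(\rho\times\eta)\cdot\chi|^2\le N_1N_2N_3$ give

$$
\begin{aligned}
V-V_{\rm vac}&\ge Q(\Delta)+m_A^2pv^2\left(r_1^2+r_2^2+r_3^2-1-2r_1r_2r_3\right)\\
&=Q(\Delta)-\frac{m_A^2z}{u^2}\Delta_2\Delta_3+m_A^2pv^2(r_1-r_2r_3)^2 .
\end{aligned}\tag{28}
$$

This is nonnegative for large $u$ at fixed $m_A$. The vacuum is then the global minimum at $\chi'=0$, and a local minimum of Eq. (13) if $m^2_{\chi'}$ is large enough.

Now let $u\to\infty$, and afterwards let $m_A/M_W$ grow. In this order the condition in Eq. (26) remains satisfied. The heavy doublet decouples, and $L$ tends to Eq. (8) with $\kappa=0$, $c=1$, $w=F$, which is $\ell(F)$. Varying $F$ brings $L$ arbitrarily close to $L_0(z)$, and $z\to1$ shows that the constant in Eq. (26) is optimal.

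For a heavier second doublet, let $\kappa\le2$. Then $\kappa s\le1$, and Eq. (16) gives $w\le1+c$, which means $f^2\le g_2^2$. Substituting Eq. (2) into $H$ and using $F\le2$, we obtain

$$
H=2\Gamma z^2+\left(4F-\tfrac43\right)p+\tfrac43(1-z)^2\le2\Gamma\left[z^2+2p+(1-z)^2\right]=2\Gamma,\tag{29}
$$

since $\Gamma\ge5/3$. The first entry of Eq. (6) then yields

$$
m_h^2\le\frac{4M_W^2}{3(1-3\tan^2\theta_W)}+\epsilon\qquad\text{if}\quad m_A\le\sqrt2\,M_V .\tag{30}
$$

This is about 300 GeV at tree level. It is the full nondecoupled $D$ term, of the kind exploited in Ref. [13]; what Eq. (16) adds is that no stable choice of $f$ can exceed it. Unlike Eq. (26), it is very sensitive to the value of $\theta_W$.

To test Eq. (30) we return to the construction leading to Eq. (8), with $0<|c|<1$ and $b>0$. Put $M'^2=bU^2/(uu')$. At $v=0$ the physical states in $\chi$ and $\chi'$ are a pseudoscalar of squared mass $M'^2$, a doublet of squared mass $M'^2+M_V^2$, and two scalars whose matrix has positive trace and determinant $2\Gamma c^2M_V^2M'^2$. The only other states to be checked are those of Eq. (15). The construction therefore applies whenever $w<c+\kappa s$.

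For any fixed $\kappa>0$, choose $w=\kappa p+\Gamma qc$ with $c>0$ small. This is allowed because $p<s$. The mixing term in Eq. (8) vanishes, and the limit is $H\ge2\Gamma z^2-4p/3$, which approaches $2\Gamma$ as $z\to1$. Hence Eq. (30) is optimal at every fixed ratio $0<m_A/M_V\le\sqrt2$. In particular, the condition in Eq. (26) cannot be replaced by one of the form $m_A\le{\rm const}\times M_V$, although we do not claim that its factor 2 is the best possible.

For $\kappa>2$, choose $z=1/2$, fix $w$ with $0<w<\kappa/2-1$, and let $c\to-1$. The charged scalars remain stable and the mixing term in Eq. (8) remains finite, while $H\ge F=2w/(1+c)$ diverges. No bound independent of $f$ exists in this range. The growth at large $y$ found in Ref. [1] can thus occur, but only when the second doublet is heavier than $\sqrt2M_V$.

The tree-level bound (30) also extends to the case where the antitriplets $\rho'$ and $\eta'$, which cancel the anomalies, acquire vacuum expectation values $v_1'$ and $v_2'$. We allow the second cubic coupling $f'\rho'\eta'\chi'$, arbitrary supersymmetric masses and arbitrary soft terms. We take $u,u'>0$ and let $v^2$ include all four doublets. The argument of Eq. (14) now gives

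$$
\mathcal M^2(\rho^{--})=\mathcal M^2({\rm Im}\,\rho^0)+\tfrac12g_2^2(u^2-u'^2+v_1'^2)-f^2u^2,\tag{31}
$$

and similarly for $\eta$, $\rho'$ and $\eta'$. The $f=0$ case of this entry appears in Ref. [11]. If the diagonal entry of either ${\rm Im}\,\rho^0$ or ${\rm Im}\,\eta^0$ is at most $M_V^2-M_W^2$, then $f^2\le g_2^2$. The same condition on the primed pair gives $f'^2\le g_2^2$.

Assume both conditions. Let $d$ and $d'$ be the contributions of the unprimed and primed doublets to the vector of $D$ terms, and put $N=v_1^2+v_2^2$, $N'=v^2-N$ and $G=\Gamma g_2^2/2$. Equation (29) states that $|d|^2+2f^2v_1^2v_2^2\le GN^2$, and likewise with primes. Scaling all four doublets by $\sigma$, we find

$$
m_h^2\le\frac2{v^2}\left(|d+d'|^2+2f^2v_1^2v_2^2+2f'^2v_1'^2v_2'^2\right)\le\frac{2G}{v^2}(N+N')^2=2\Gamma M_W^2 .\tag{32}
$$

Further multiplets with cubic couplings to two Higgs triplets, such as sextets, would change Eq. (31) and are not covered.

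To summarize, stability of the full potential restores an absolute bound on $m_h$ in the SU(3) × U(1) model. With two light doublets and the radiative correction of Ref. [1], it is 197 GeV for all $y$, in place of 258 GeV for $y<1$ and no bound for large $y$. Its optimal dependence on $\tan\beta$ is given by Eq. (21). For a heavy second doublet Eq. (30) applies, and an absolute bound is lost precisely when $m_A/M_V$ exceeds $\sqrt2$. In the left-right model, the bound of 145 GeV holds exactly for $m_A\le\sqrt{\kappa_c}\,M_V$, far outside the two-doublet limit.

Now that a scalar has been observed at 125 GeV, these bounds measure how much of its mass can arise at tree level. In the SU(3) × U(1) model with two light doublets and $\tan\beta\ge1$, the most is $3M_Z\sin\theta_W\simeq132$ GeV, falling to about 92 GeV at large $\tan\beta$. The same limit has two consequences for charged scalars. Since $m_{H^\pm}^2=m_A^2+M_W^2-f^2v^2$, Eq. (17) requires $m_{H^\pm}\ge m_A$. By Eq. (15), there must also be a doubly charged scalar no heavier than the new charged gauge bosons.
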